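\documentclass[11pt,twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Def}{Definition}[section]
\newtheorem{Rmk}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\intK}{\mathring{\mathcal{K}}}
\newcommand{\pd}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Dom}{\operatorname{Dom}}

\title[The hyperbolic Stefan problem]{Global existence for the hyperbolic Stefan problem with finite energy data, and convergence to the classical Stefan problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

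\begin{document}

\begin{abstract}
We consider the two-phase Stefan problem with Cattaneo's law, in enthalpy form. We construct global weak solutions for all finite energy data, in any dimension and for any relaxation time $\tau>0$, without adding phase relaxation, hysteresis or viscosity. This settles the existence problem for the weak formulation of the model. Our solutions satisfy the energy inequality outside one arbitrarily short time interval. They also satisfy, at all times, an averaged form of it which implies weak-strong uniqueness. The proof is by convex integration, and uses a convexity property of the relaxed energy that appears after two integrations in time. Uniqueness fails once a front has dissipated energy. Nevertheless, all the solutions converge to that of the classical Stefan problem as $\tau\to0$, at the optimal rate $\sqrt\tau$.
\end{abstract}

\maketitle

\section*{Introduction}

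This paper deals with the melting and freezing of a material filling a bounded domain $\Omega$ of $\R^d$, $d\geq1$, when Fourier's law is replaced by Cattaneo's law \cite{Cat}. With normalized constants, the equations read
\begin{equation}\label{HS}
\pd_t(\theta+\chi)+\dv q=f,\qquad \tau\pd_tq+q+\nabla\theta=0,\qquad \chi\in H(\theta).
\end{equation}
The unknowns are the temperature $\theta$, the liquid fraction $\chi$ and the heat flux $q$. The heat source $f$ and the relaxation time $\tau>0$ are given, and $H$ is the Heaviside graph, with $H(0)=[0,1]$. System \eqref{HS} is known as the \emph{hyperbolic Stefan problem}. In terms of the enthalpy $e\triangleq\theta+\chi$, it takes the form
\begin{equation}\label{HB}
\left\{\begin{aligned}&\pd_te+\dv q=f,\\ &\tau\pd_tq+q+\nabla\beta(e)=0,\end{aligned}\right.
\end{equation}
with $\beta(e)=(e-1)_+-e_-$. We shall treat more general nondecreasing functions $\beta$, so as to allow for several phases and for unequal heat capacities.
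\smallbreak
For $\tau=0$, System \eqref{HB} is the classical Stefan problem, which is well posed by monotonicity (see \cite{Brezis,Vis96}). For $\tau>0$, it is a quasilinear hyperbolic system with partial dissipation. Its wave speed is a discontinuous function of $e$ that vanishes on an interval, and moving phase boundaries are shock waves.
\medbreak
The enthalpy formulation was described in 1985 by Solomon, Alexiades, Wilson and Drake \cite{SAWD}, who also derived the interface condition. Solutions with a single front were then studied in dimension one by Greenberg \cite{Gr}, Friedman and Hu \cite{FH} and Li \cite{Li89}. In \cite{Li91}, Li obtained local-in-time classical solutions in dimension three, under suitable conditions on the data.

The existence theorems for general data concern modified models. Showalter and Walkington \cite{SW} introduced a delay in the energy as well as in the flux, which leads to a well-posed weak formulation. Another option is to relax the condition $\chi\in H(\theta)$ into a differential inclusion in time, as in the works of Visintin \cite{Vis85}, Colli and Grasselli \cite{CG}, Colli and Recupero \cite{CR} and Recupero \cite{Rec}. In \cite{Vis02}, Visintin obtained weak solutions when $H$ is replaced by a hysteresis operator, by exploiting the dissipation that hysteresis produces. For \eqref{HS} itself, the existence of weak solutions has remained open as far as we know, even if $d=1$ (see \cite{Vis96,CR} for background). The obstacle is that the energy only gives $L^2$ bounds, which do not allow one to pass to the limit in the relation $\chi\in H(\theta)$.
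\medbreak
Our purpose is to solve this problem for all data of finite energy. We do not prove compactness. Instead, we take a weak limit of approximate solutions and, if it fails to solve \eqref{HB}, we correct it by convex integration, following the method of M\"uller and \v Sver\'ak \cite{MS} and of De Lellis and Sz\'ekelyhidi \cite{DS}. This method has been applied to non-convex one-dimensional elastodynamics by Kim and Koh \cite{KK}, and to the strictly hyperbolic $p$-system with one entropy by Lorent and Peng \cite{LP}.

For the incompressible Euler equations, Wiedemann \cite{Wie} used it to obtain weak solutions for all $L^2$ data, with a jump of the energy at the initial time. Solutions whose energy never exceeds the initial one were constructed in the recent preprint \cite{Euler}. There, a subsolution is regularized by a time-dependent mollifier as soon as it loses energy, and oscillations are then added. Our construction has the same general outline, but has to cope with two difficulties. First, the relaxed energy of \eqref{HB} is \emph{not convex}, so that averaging may increase it. We show that it becomes convex after two integrations in time. Second, the regularization errors are small in $L^2$ but not pointwise, whereas the constraint is pointwise. We cancel them by means of an infinite convex combination of relaxed solutions.
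\medbreak
The second question we address is the limit $\tau\to0$. Parabolic limits of hyperbolic systems were justified by compactness by Marcati and Rubino \cite{MR}, and the convergence to the Stefan problem of models with both flux and phase relaxation was proved in \cite{CR,Rec}. We obtain the optimal rate for \eqref{HB}, for every weak solution that satisfies the energy bound.
\medbreak
The paper is organized as follows. Section \ref{s:results} contains the assumptions and the statements. In Section \ref{s:outline}, we introduce relaxed solutions and explain the strategy. Existence and uniqueness issues are treated in Section \ref{s:existence}, and the limit $\tau\to0$ in Section \ref{s:limit}. Auxiliary results are collected in the Appendix.

\section{Assumptions and main results}\label{s:results}

Throughout, $\Omega$ is a bounded Lipschitz domain, and $\|\cdot\|$ and $(\cdot|\cdot)$ denote the norm and the inner product of $L^2(\Omega)$, for scalar or vector functions. We impose either $\theta=0$ or $q\cdot n=0$ on $\pd\Omega$. Accordingly, we set $V\triangleq H^1_0(\Omega)$ or $V\triangleq H^1(\Omega)$. We denote by $G$ the gradient, seen as a closed operator in $L^2$ with domain $V$, and by $G^*=-\dv$ its adjoint. For a function $u$ of time, we write
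$$Iu(t)\triangleq\int_0^tu(s)\,ds,\quad\hbox{so that}\quad I^2u(t)=\int_0^t(t-s)u(s)\,ds.$$

We assume that $f\in L^2_{loc}(\R_+;L^2)$ and that, for some positive constants $L,c,C$,
\begin{equation}\label{beta}
\beta(0)=0,\qquad 0\leq\frac{\beta(r)-\beta(s)}{r-s}\leq L\quad(r\neq s),\qquad|\beta(r)|\geq c|r|-C.
\end{equation}
Let $B(r)\triangleq\int_0^r\beta$. Then $r^2\leq C(1+B(r))$, $\;0\leq B(r)\leq r\beta(r)\leq Lr^2$ and
\begin{equation}\label{coco}
\begin{aligned}
|\beta(r)-\beta(s)|^2&\leq L(r-s)(\beta(r)-\beta(s)),\\
|\beta(r)-\beta(s)|^2&\leq 2L\bigl(B(r)-B(s)-\beta(s)(r-s)\bigr).
\end{aligned}
\end{equation}

\begin{Def}
Let $X_0=(e_0,q_0)\in L^2$ and $F=(F_1,F_2)\in L^1(0,T;L^2)$. We say that $(e,\theta,q)\in L^\infty(0,T;L^2)$ solves
\begin{equation}\label{lin}
\pd_te-G^*q=F_1,\qquad\tau\pd_tq+q+G\theta=F_2,\qquad(e,q)|_{t=0}=X_0
\end{equation}
if, for all $v\in V$ and $w\in\Dom G^*$, we have for almost every $t$
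$$(e-e_0|v)=I\bigl[(q|Gv)+(F_1|v)\bigr],\qquad\tau(q-q_0|w)=I\bigl[(F_2-q|w)-(\theta|G^*w)\bigr].$$
If $F=(f,0)$ and $\theta=\beta(e)$, then $X=(e,q)$ is called a weak solution of \eqref{HB} on $[0,T]$. It is global if this holds for all $T>0$.
\end{Def}

We always use the representative of $(e,q)$ that is weakly continuous with values in $L^2$. The \emph{energy} and the \emph{energy excess} of a weak solution are
$$E(e,q)\triangleq\int_\Omega B(e)+\frac\tau2\|q\|^2,\qquad
\cE(t)\triangleq E(X(t))+\int_0^t\bigl(\|q\|^2-(f|\theta)\bigr)-E(X_0).$$
Smooth solutions satisfy $\cE=0$, and the energy inequality reads $\cE\leq0$. The function $\cE$ is lower semicontinuous. Since $\beta^2\leq2LB$, the condition $\cE\leq\eta$ on $[0,T]$ implies that
\begin{equation}\label{apriori}
\sup_{t\leq T}\Bigl(E(X(t))+\int_0^t\|q\|^2\Bigr)\leq A\triangleq2E(X_0)+2\eta+2L\|f\|^2_{L^1(0,T;L^2)}.
\end{equation}

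Our main result is the following.

\begin{Thm}\label{T:exist}
Let $d\geq1$, $\tau>0$ and $\eta>0$, and assume \eqref{beta}. For any $(e_0,q_0)\in L^2$, System \eqref{HB} has a global weak solution such that
\begin{equation}\label{avg}
\int_0^t(t-s)\,\cE(s)\,ds\leq0\quad\hbox{for all }\ t\geq0.
\end{equation}
Furthermore, there is an open interval $J$, possibly empty and of length at most $\eta$, such that
$$\cE(t)\leq0\quad\hbox{for all }\ t\notin J\qquad\hbox{and}\qquad\cE(t)\leq\eta\quad\hbox{for all }\ t\in J.$$
Finally, $(\theta,q)(t)$ tends to $(\beta(e_0),q_0)$ strongly in $L^2$ as $t\to0$.
\end{Thm}

In particular, \eqref{HS} has a global weak solution whenever $\theta_0$ and $q_0$ are in $L^2$ and $\chi_0\in H(\theta_0)$. No exceptional interval is needed once some energy has been lost, and uniqueness then fails.

\begin{Thm}\label{T:cont}
Assume \eqref{beta} and that $\beta$ is not linear. Any weak solution on $[0,T]$ such that $\cE\leq0$ and $\cE(T)<0$ has infinitely many global extensions satisfying $\cE(t)\leq0$ for all $t\geq0$.
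\end{Thm}

\begin{Rmk}
A moving front provides an example. Consider \eqref{HS} with $\tau=1$ and $\Omega=(-1,1)$. Let $v\in(0,1)$ and $k\triangleq v/(1-v^2)$, and let $\zeta\geq0$ be smooth, equal to $0$ near $-1$ and to $1$ on $[-1/2,1]$. For $t\leq1$, set
$$\phi=\zeta(x)\bigl(\exp(k(vt-x))-1\bigr)_+,\qquad\theta=\phi+\pd_t\phi,\qquad q=-\pd_x\phi,\qquad\chi=1_{\{x<vt\}}.$$
Behind the front, we have $\theta=kv$ and $q=k$, so that the jump condition $v(\theta+1)=q$ holds. Hence \eqref{HS} is satisfied, with a smooth source supported in $\operatorname{Supp}\zeta'$, and $\cE(t)=-kv^2t/2$.
\end{Rmk}

The averaged inequality \eqref{avg} is strong enough to select regular solutions.

\begin{Prop}\label{P:ws}
Let $(\bar e,\bar q)\in W^{1,1}(0,T;L^2)$ be a weak solution, and $\bar\theta\triangleq\beta(\bar e)$. Assume that for some $K\geq0$ we have, almost everywhere and for all $r\in\R$,
\begin{equation}\label{wsc}
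(\beta(r)-\bar\theta)\,\pd_t\bar e-(r-\bar e)\,\pd_t\bar\theta\leq K(r-\bar e)(\beta(r)-\bar\theta).
\end{equation}
Then any weak solution with the same data that satisfies \eqref{avg} coincides with $(\bar e,\bar q)$ on $[0,T]$.
\end{Prop}

For \eqref{HS}, Condition \eqref{wsc} holds as soon as $\pd_t|\bar\theta|\leq K|\bar\theta|$ and $-K\bar\chi\leq\pd_t\bar\chi\leq K(1-\bar\chi)$.

\begin{Rmk}
We do not know whether $J$ can be removed for all data. Let us also stress that only global energy inequalities are proved. We do not claim that our solutions satisfy a local entropy inequality or propagate at finite speed, nor that they are limits of the models with phase relaxation.
\end{Rmk}

Our last result concerns the limit $\tau\to0$. Recall (see \cite{Brezis,Vis96}) that for $e_0\in L^2$, the problem
\begin{equation}\label{stefan}
\pd_t\bar e-G^*\bar q=f,\qquad\bar q=-G\bar\theta,\qquad\bar\theta=\beta(\bar e),\qquad\bar e|_{t=0}=e_0
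\end{equation}
has a unique solution with $\bar e\in L^\infty(0,T;L^2)\cap H^1(0,T;V')$ and $\bar\theta\in L^2(0,T;V)$. It satisfies
\begin{equation}\label{stefanE}
\int_\Omega B(\bar e(t))+\int_0^t\bigl(\|\bar q\|^2-(f|\bar\theta)\bigr)=\int_\Omega B(e_0).
\end{equation}

\begin{Thm}\label{T:limit}
Let $(e^\tau,q^\tau)$ be any weak solution of \eqref{HB} on $[0,T]$, with data $(e_0,q_0^\tau)$, such that $\cE\leq\eta_\tau$. Define $A$ by \eqref{apriori} with $\eta=\eta_\tau$. Then
$$\sup_{t\leq T}\|e^\tau-\bar e\|_{V'}^2\leq16A\tau\qquad\hbox{and}\qquad\int_0^T\|\beta(e^\tau)-\bar\theta\|^2\leq4LA\tau.$$
If in addition $\eta_\tau+\tau\|q_0^\tau\|^2\to0$ as $\tau\to0$, then $q^\tau\to-\nabla\bar\theta$ strongly in $L^2((0,T)\times\Omega)$.
\end{Thm}

\begin{Rmk}
The estimate is uniform in $T$ if $f\in L^1(\R_+;L^2)$. The rate is optimal on bounded sets of data. Indeed, consider \eqref{HS} on $(0,\pi)$ with $V=H^1$, $f=0$, $\tau=N^{-2}$, $e_0=3+\cos Nx$ and $q_0=0$. Then
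$$\theta^\tau=2+a(t/\tau)\cos Nx\qquad\hbox{and}\qquad\bar\theta=2+\exp(-t/\tau)\cos Nx,$$
where $a''+a'+a=0$, $a(0)=1$ and $a'(0)=0$. The norm of $\theta^\tau-\bar\theta$ in $L^2((0,T)\times\Omega)$ is thus of exact order $\sqrt\tau$.
\end{Rmk}

\section{An outline of the proofs}\label{s:outline}

The change of unknowns $(e,q)(t,x)=(\check e,\tau^{-1/2}\check q)(t/\tau,x/\sqrt\tau)$ reduces Theorems \ref{T:exist} and \ref{T:cont} and Proposition \ref{P:ws} to the case $\tau=1$. We take $\tau=1$ until the end of Section \ref{s:existence}. As Theorem \ref{T:exist} is classical for linear $\beta$, we also assume in the construction that $\beta$ is not linear.

\subsection{Relaxed solutions: the defect}

To describe weak limits, we treat $\beta(e)$, $B(e)$ and $e\beta(e)$ as independent unknowns $\theta$, $b$ and $m$. Let $\cK$ be the closed convex hull in $\R^4$ of
$$\cK_0\triangleq\bigl\{(r,\beta(r),b,m):\ r\in\R,\ b\geq B(r),\ m\geq r\beta(r)\bigr\}.$$
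The \emph{defect} of $Z=(e,\theta,b,m)$ is $D(Z)\triangleq m-e\theta$. For all $Z\in\cK$ and $s\in\R$, we have $m\geq0$ and
\begin{equation}\label{Kineq}
b\geq B(e),\qquad|\theta-\beta(s)|^2\leq2L\bigl(b-B(s)-\beta(s)(e-s)\bigr),\qquad|\theta-\beta(e)|^2\leq LD(Z).
\end{equation}
Indeed, the first two inequalities and the inequality $|\theta-\beta(s)|^2\leq L(m-s\theta-\beta(s)e+s\beta(s))$ hold on $\cK_0$ by \eqref{coco}, and define closed convex sets. Taking $s=e$ in the latter gives the third one.

Since $\beta$ is not linear, the interior $\intK$ of $\cK$ is not empty, and $D>0$ on $\intK$. The projection of $\intK$ on the $\theta$-axis is convex and dense in $\R$, because $\beta$ is onto. Hence we may fix a point
$$Z_*=(e_*,0,b_*,m_*)\in\intK.$$

We consider fields $z=(Z,q)$ with values in $\cH\triangleq L^2\times L^2\times L^1\times L^1\times(L^2)^d$. The data $X_0$ and the source $f$ being fixed, we use the following terminology.

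\begin{Def}
A field $z\in L^\infty(0,T;\cH)$ is a relaxed solution with residual $R=(R_1,R_2)\in L^1(0,T;L^2)$ if $Z\in\cK$ almost everywhere and $(e,\theta,q)$ solves \eqref{lin} with $F=(f+R_1,R_2)$. When no residual is mentioned, $R=0$. We set
$$Q\triangleq\|q\|^2+\int_\Omega D(Z)\qquad\hbox{and}\qquad\cE[z]\triangleq\int_\Omega b+\frac Q2+I\bigl[Q-(f|\theta)\bigr]-E(X_0).$$
We say that $z$ is attached if $\operatorname{ess\,lim\,sup}_{t\to0}\cE[z](t)\leq0$.
\end{Def}

The defect is added to $\|q\|^2$ because removing it by oscillations increases $|q|^2$ by that amount. By \eqref{Kineq}, a relaxed solution with $D=0$ is a weak solution, whose excess is at most $\cE[z]$.

\subsection{Convexity after two integrations in time}

Let $(e,\theta,q)$ solve \eqref{lin}, and set
$$p\triangleq Iq,\qquad y\triangleq\tfrac12\|p\|^2,\qquad\Phi\triangleq e_0+IF_1.$$
The first equation means that $p\in\Dom G^*$ and $e=\Phi+G^*p$. Testing the second one with $p$ (see Lemma \ref{L:product}) gives the virial identity
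\begin{equation}\label{virial}
\|q\|^2-(e|\theta)=y''+y'-(\theta|\Phi)-(F_2|p),\qquad y(0)=y'(0)=0.
\end{equation}
This is the div-curl structure of \eqref{lin}, in the sense of Murat and Tartar \cite{Tar}. The left-hand side is the only nonlinear term of $\cE[z]$, and it is not convex. However, $I^2(y''+y')=y+Iy$ is a convex function of $q$.

This leads to an alternative. If a relaxed solution has no defect near $t=0$, then it is a local weak solution. Otherwise, we can restart it at times $t_k\to0$ where the defect is positive, and each restart lowers the energy. By convexity, an average of the restarted solutions satisfies \eqref{avg} \emph{strictly} for all $t>0$, which leaves room for convex integration. The idea of discarding the defect by a restart is used by Breit, Feireisl and Hofmanov\'a in \cite{BFH}. Convex relaxations based on the time integral of the energy appear in Brenier's work \cite{Bre}.

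\subsection{Regular and tame fields}

To add oscillations, we need some continuity, and some distance from the boundary of $\cK$.

\begin{Def}
A field $z$ on $(0,1]$ is regular if it is bounded and continuous with values in $\cH$, and if $Z$ is continuous from $(0,1]\times\Omega$ to $\intK$. It is tame if $z=\sum_{n\geq0}\lambda_nz_n$ with $\lambda_n>0$ and $\sum\lambda_n=1$, where the $z_n$ are regular and uniformly bounded in $L^\infty(0,1;\cH)$.
\end{Def}

Tame fields are continuous on $(0,1]$ with values in $\cH$, and satisfy $D>0$ almost everywhere. Mollifying a relaxed solution produces a regular one, with a small residual. We cancel this residual by averaging with another relaxed solution, which we mollify in turn, and so on. The outcome is a tame solution with no residual. Convex integration can still be performed on it, by perturbing a finite part of the series.

\subsection{The relaxation limit}

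The damped mode $q+\nabla\theta=-\tau\pd_tq$ measures the failure of Fourier's law. Like Crin-Barat and Danchin for the damped Euler equations \cite{CBD}, we treat it as a source term in the limit equation, and estimate the difference of the solutions one derivative below the energy level. The time primitive of the flux plays the part of the stream function of Junca and Rascle \cite{JR}.

\section{Global existence in the energy framework}\label{s:existence}

In this section, we prove Theorems \ref{T:exist} and \ref{T:cont}, and then Proposition \ref{P:ws}. We call \emph{gauge} any positive nondecreasing function on $(0,1]$.

\subsection{Relaxed solutions}

\begin{Prop}\label{P:gal}
For any $X_0\in L^2$ and $R\in L^1(0,T;L^2)$, there exists a relaxed solution $z$ on $[0,T]$ with residual $R$ such that
\begin{equation}\label{galE}
\cE[z]\leq I\bigl[(R_1|\theta)+(R_2|q)\bigr]\quad\hbox{almost everywhere}.
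\end{equation}
In particular, $z$ is attached. Its norm in $L^\infty(0,T;\cH)$ is bounded in terms of $\beta$, $\Omega$ and upper bounds for $\|X_0\|$ and $\|(f,R)\|_{L^1(0,T;L^2)}$.
\end{Prop}

\begin{proof}
Let $F\triangleq(f+R_1,R_2)$, and let $\Pi_n$ and $\Pi_n'$ be the spectral projectors introduced in the Appendix. The system
$$e_n'=G^*q_n+\Pi_nF_1,\qquad q_n'+q_n+G\Pi_n\beta(e_n)=\Pi_n'F_2,\qquad(e_n,q_n)(0)=(\Pi_ne_0,\Pi'_nq_0)$$
is a globally Lipschitz differential equation in $\operatorname{Ran}\Pi_n\times\operatorname{Ran}\Pi'_n$. Its solution satisfies
\begin{equation}\label{galn}
E(e_n,q_n)+I\|q_n\|^2=E(\Pi_ne_0,\Pi_n'q_0)+I\bigl[(\Pi_nF_1|\beta(e_n))+(F_2|q_n)\bigr].
\end{equation}
Hence $(e_n,q_n)$ is bounded in $L^\infty(0,T;L^2)$. Up to extraction, $q_n$ converges weakly to some $q$, and $e_n$ generates a Young measure $\nu$ (see \cite{Ball}). Let $Z(t,x)\in\cK$ be the average of $(r,\beta(r),B(r),r\beta(r))$ with respect to $\nu_{t,x}$. Then $e_n\rightharpoonup e$, and both $\beta(e_n)$ and $\Pi_n\beta(e_n)$ tend weakly to $\theta$. Moreover, for any continuous function $\psi(t)\geq0$,
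\begin{equation}\label{lsc}
\iint\psi\,b\leq\liminf\iint\psi\,B(e_n)\qquad\hbox{and}\qquad\iint\psi\,m\leq\liminf\iint\psi\,e_n\beta(e_n).
\end{equation}
Thus $z=(Z,q)$ is a relaxed solution with residual $R$, and has the stated bound.

The functions $p_n\triangleq Iq_n$ are uniformly Lipschitz with values in $L^2$, and $G^*p_n$ is bounded in $L^\infty(0,T;L^2)$. The component of $q_n$ on $\ker G^*$ solves a linear differential equation that does not depend on $n$. Since $\Dom G^*\cap(\ker G^*)^\perp$ is compactly embedded in $L^2$, Ascoli's theorem gives $p_n\to p$ in $C([0,T];L^2)$.

Now apply \eqref{virial} to $(e_n,\Pi_n\beta(e_n),q_n)$. The right-hand side converges in the sense of distributions, and $(e_n|\Pi_n\beta(e_n))=\int e_n\beta(e_n)$. Together with \eqref{lsc}, this yields
$$\int_0^T\psi\,Q\leq\liminf\int_0^T\psi\,\|q_n\|^2$$
for all nonnegative $\psi\in C^\infty_c(0,T)$. By monotone approximation, the same holds for all continuous $\psi\geq0$. Multiplying \eqref{galn} by such a $\psi$, integrating and passing to the limit gives \eqref{galE}.
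\end{proof}

The next two lemmas deal with convex combinations. In both, the $z_n$ are relaxed solutions with residuals $R_n$ and norms at most $M$ in $L^\infty(0,T;\cH)$, with $T\leq2$. We consider $z=\sum\lambda_nz_n$, where $\lambda_n\geq0$ and $\sum\lambda_n=1$.

\begin{Lem}\label{L:convex}
Assume that $I\|R_n\|\leq\rho$ for all $n$, with $\rho$ nondecreasing, and that $\sum\lambda_nR_n=0$. Then $z$ is a relaxed solution, and
$$I^2\cE[z]\leq\sum_n\lambda_nI^2\cE[z_n]+CM\rho.$$
\end{Lem}

\begin{proof}
The first assertion is clear, since $\cK$ is closed and convex. By \eqref{virial}, any relaxed solution with residual $R$ satisfies
$$Q=\int_\Omega m-(\theta|e_0+If)+y''+y'-(\theta|IR_1)-(R_2|p).$$
Therefore
$$I^2\cE[z]=\mathcal A[z]+\bigl(\tfrac12+I\bigr)(y+Iy)-\bigl(\tfrac12+I\bigr)I^2\bigl[(\theta|IR_1)+(R_2|p)\bigr],$$
where $\mathcal A$ is a continuous affine map that depends only on $X_0$ and $f$. The second term is convex in $q$, and the last one is bounded by $CM\,I\|R\|$.
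\end{proof}

\begin{Lem}\label{L:attach}
Let $\theta_0\triangleq\beta(e_0)$. A relaxed solution, with any residual, is attached if and only if, in the sense of essential limits as $t\to0$,
\begin{equation}\label{attach}
\|\theta-\theta_0\|+\|q-q_0\|\to0,\qquad\limsup\int_\Omega b\leq\int_\Omega B(e_0),\qquad\limsup\int_\Omega m\leq(e_0|\theta_0).
\end{equation}
Consequently, if all the $z_n$ are attached and $z$ is a relaxed solution, then $z$ is attached.
\end{Lem}

\begin{proof}
As $(e,q)(t)\rightharpoonup X_0$ for $t\to0$, we have
$$\cE[z](t)=\int_\Omega\bigl(b-B(e_0)-\theta_0(e-e_0)\bigr)+\frac12\|q-q_0\|^2+\frac12\int_\Omega D+o(1).$$
By \eqref{Kineq}, the three terms are nonnegative, and the first one controls $\|\theta-\theta_0\|^2$. Besides, if $\theta\to\theta_0$ in $L^2$, then $\int D=\int m-(e_0|\theta_0)+o(1)$. This proves the equivalence. Property \eqref{attach} passes to convex combinations by dominated convergence.
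\end{proof}

\subsection{Construction of tame solutions}

We first regularize, at the price of a small residual. Let $z_*\triangleq(Z_*,0)$.

\begin{Lem}\label{L:smooth}
Let $z$ be an attached relaxed solution on $[0,2]$, with residual $R$ and norm at most $M$, and let $\omega$ be a gauge. There exists a regular attached relaxed solution $z^\sharp$ on $[0,1]$, with norm at most $M+2\|z_*\|_\cH$ and residual $R^\sharp$, such that
$$I\|R^\sharp-R\|+I\bigl|\cE[z^\sharp]-\cE[z]\bigr|\leq\omega\quad\hbox{on }\ (0,1].$$
\end{Lem}

\begin{proof}
Let $S_\eps$ act as $\exp(-\eps G^*G)$ on scalar components, and as $\exp(-\eps GG^*)$ on vector ones. Fix a nonnegative $\varrho\in C_c^\infty(0,1)$ with integral $1$. For $\eps\in(0,1)$ and $t\in[0,1]$, set
$$\mathcal M_\eps u(t)\triangleq(1-\eps)\int_0^1\varrho(s)\,S_\eps u(t+\eps s)\,ds\qquad\hbox{and}\qquad z^\eps\triangleq z_*+\mathcal M_\eps(z-z_*).$$
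The heat kernel is nonnegative and has mass at most $1$. Hence $Z^\eps(t,x)$ is an average of points of $\cK$ in which $Z_*$ has weight at least $\eps$, and thus belongs to $\intK$. By the properties of the heat semigroup recalled in the Appendix, $z^\eps$ is regular and has norm at most $M+2\|z_*\|_\cH$.

Since the temperature and the flux of $z_*$ vanish, $z^\eps$ satisfies the two equations of \eqref{lin} with source $\mathcal M_\eps F$, where $F=(f+R_1,R_2)$. As $\eps\to0$, we have $z^\eps\to z$ in $L^2(0,1;\cH)$ and $\mathcal M_\eps F\to F$ in $L^1(0,1;L^2)$.

Let $(\psi_k)_{k\geq0}$ be a smooth partition of unity on $(0,1]$, with $\psi_k$ supported in $[2^{-k-1},2^{-k+1}]$. For parameters $\eps_k\leq2^{-k-1}$, set $z^\sharp\triangleq\sum\psi_kz^{\eps_k}$. This field is regular. As $\sum\psi_k'=0$, it satisfies the equations for $t>0$ with a residual $R^\sharp$ given by
$$R^\sharp-R=\sum_k\Bigl(\psi_k(\mathcal M_{\eps_k}F-F)+\psi_k'(X^{\eps_k}-X)\Bigr),\qquad X\triangleq(e,q).$$
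Given $\kappa>0$, choose $\eps_k$ so small that the $k$-th term in $L^1(0,1;L^2)$, and $\psi_k(z^{\eps_k}-z)$ in $L^2(0,1;\cH)$, have norms at most $\kappa2^{-k-1}\omega(2^{-k-1})$. Only the indices with $2^{-k-1}<t$ contribute on $(0,t)$. Hence $I\|R^\sharp-R\|(t)$ and $\|z^\sharp-z\|_{L^2(0,t;\cH)}$ are at most $\kappa\omega(t)$. The desired inequality follows if $\kappa$ is small enough, in terms of $M$ and $f$.

It remains to look at $t\to0$. The value $z^\sharp(t)$ only involves $z(s)$ for $s\leq2t$, and parameters $\eps_k\leq t$. The operators $S_\eps$ are self-adjoint contractions that tend strongly to the identity. Hence $X^\sharp(t)\rightharpoonup X_0$, so that $z^\sharp$ has data $X_0$, and the first property in \eqref{attach} holds. Finally, since $b\geq0$,
$$\int_\Omega b^\eps(t)\leq\operatorname*{ess\,sup}_{t\leq s\leq t+\eps}\int_\Omega b(s)+b_*\int_\Omega\bigl(1-(1-\eps)S_\eps1\bigr),$$
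and the last term tends to $0$ with $\eps$. The same argument applies to $m$, so that $z^\sharp$ is attached.
\end{proof}

We now remove the residual.

\begin{Prop}\label{P:tame}
Let $z$ be an attached relaxed solution on $[0,2]$ such that $I^2\cE[z]\leq-Y$ on $[0,1]$, and let $\omega$ be a gauge. There exists a tame attached relaxed solution $z^\flat$ on $[0,1]$ such that
$$I^2\cE[z^\flat]\leq-\frac Y2+\omega.$$
\end{Prop}

\begin{proof}
Let $\omega_1\triangleq\kappa\min(\omega,1)$ with $\kappa\in(0,1)$. Apply Lemma \ref{L:smooth} to $z$ with the gauge $\omega_1$. We get a regular field $z_0$ with residual $g_0$ such that $I\|g_0\|\leq\omega_1$.

Assume that $g_{n-1}$ is known and satisfies $I\|g_{n-1}\|\leq\omega_1$, and extend it by zero on $(1,2)$. Proposition \ref{P:gal} provides an attached relaxed solution on $[0,2]$ with residual $-2g_{n-1}$. Applying Lemma \ref{L:smooth} to it gives a regular field $z_n$ with residual
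$$R_n=g_n-2g_{n-1},\qquad\hbox{where }\ I\|g_n\|\leq\omega_1.$$
The fields $z_n$ are attached, and are bounded independently of $n$ and $\kappa$. By \eqref{galE} and Lemma \ref{L:smooth}, we have, with $C$ independent of $n$ and $\kappa$,
$$I^2\cE[z_0]\leq-Y+C\omega_1\qquad\hbox{and}\qquad I^2\cE[z_n]\leq C\omega_1\quad\hbox{for }\ n\geq1.$$

Set $z^\flat\triangleq\sum_{n\geq0}2^{-n-1}z_n$. With $R_0\triangleq g_0$, the series $\sum2^{-n-1}R_n$ is telescopic and its sum is zero. By Lemmas \ref{L:convex} and \ref{L:attach}, $z^\flat$ is a tame attached relaxed solution with $I^2\cE[z^\flat]\leq-Y/2+C\omega_1$. It suffices to take $\kappa$ small.
\end{proof}

\subsection{Convex integration}

The goal of this part is the following statement.

\begin{Prop}\label{P:ci}
Let $z$ be a tame relaxed solution on $[0,1]$, $\omega$ a gauge and $h\in(0,1]$. There exist infinitely many weak solutions on $[0,1]$, with distinct restrictions to $[0,h]$, such that
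$$\cE(t)\leq\cE[z](t)+\omega(t)\quad\hbox{for all }\ t\in(0,1].$$
\end{Prop}

We shall use that, for any $w\in C_c^\infty((0,1)\times\Omega)$, the functions
\begin{equation}\label{pot}
\wt e\triangleq\Delta w,\qquad\wt\theta\triangleq\pd_t^2w+\pd_tw,\qquad\wt q\triangleq-\nabla\pd_tw
\end{equation}
solve \eqref{lin} with zero data and zero source. We set $\cD(z)\triangleq\int_0^1\int_\Omega D(Z)$.

\subsubsection*{Step 1: Reducing the defect}
We claim that, for any tame relaxed solution $z$, any gauge $\omega$ and any $\kappa>0$, there is a tame relaxed solution $z+\wt z$ such that
\begin{gather}
\cD(z+\wt z)\leq(1-2^{-12})\cD(z),\qquad\int_0^1\bigl(\|\wt\theta\|^2+\|\wt q\|^2\bigr)\leq(2+L)\cD(z),\label{step1}\\
\cE[z+\wt z]\leq\cE[z]+\omega,\qquad\sup_{t}\|I\wt q\|\leq\kappa.\label{step2}
\end{gather}

Write $z=\sum\lambda_nz_n$, and set $\Lambda\triangleq\sum_{n\leq n_0}\lambda_n$ and $z'\triangleq\Lambda^{-1}\sum_{n\leq n_0}\lambda_nz_n$. The field $z'$ is regular. If $n_0$ is large, then $\Lambda\geq1/2$, and there is a compact set $K\subset(0,1)\times\Omega$ such that $\int_KD(Z')\geq\cD(z)/2$.

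For each point $a\in K$, Lemma \ref{L:split} applied to $Z'(a)$ gives a periodic profile $W$ and a speed $v$. By continuity, $Z'+W(s)\in\intK$ for all $s$, and $D(Z')\leq2D(Z'(a))$, on a neighborhood of $a$. By compactness, we can thus cover $K$ by finitely many closed cubes $\mathcal C_j\subset(0,1)\times\Omega$ with disjoint interiors, and find $W_j=(W_j^e,W_j^\theta,W_j^b,W_j^m)$ and $v_j$ such that $Z'+W_j(s)\in\intK$ on $\mathcal C_j$ for all $s$, and
\begin{equation}\label{gain}
\sum_j|\mathcal C_j|\Bigl(v_j^2\langle(W_j^e)^2\rangle-\langle W_j^m\rangle\Bigr)\geq\frac1{128}\int_KD(Z')\geq2^{-8}\cD(z).
\end{equation}

Take smooth functions $\zeta_j$ with values in $[0,1]$, supported in the interior of $\mathcal C_j$, such that $\int\zeta_j^2\geq|\mathcal C_j|/2$. Let $H_j$ be periodic with $H_j''=W_j^e$, and let $\sigma_j\triangleq N(x_1-v_jt)$. We define $\wt z$ by \eqref{pot} and
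$$w\triangleq\Lambda N^{-2}\sum_j\zeta_jH_j(\sigma_j),\qquad(\wt b,\wt m)\triangleq\Lambda\sum_j\zeta_j\,(W_j^b,W_j^m)(\sigma_j).$$
Since $W_j^\theta=v_j^2W_j^e$, we have, uniformly on $\mathcal C_j$ as $N\to\infty$,
\begin{equation}\label{lead}
\wt Z=\Lambda\zeta_jW_j(\sigma_j)+O(N^{-1}),\qquad\wt q=\Lambda\zeta_jv_jW_j^e(\sigma_j)\,(1,0,\dots,0)+O(N^{-1}).
\end{equation}
By convexity, the values of $Z'+\zeta_jW_j$ on $\mathcal C_j$ stay in a compact subset of $\intK$. Hence $z'+\wt z/\Lambda$ is regular for large $N$, and
$$z+\wt z=\Lambda(z'+\wt z/\Lambda)+\sum_{n>n_0}\lambda_nz_n$$
is a tame relaxed solution. From \eqref{lead} and $v_j^2\leq L$, we also get
\begin{equation}\label{null}
|\wt q|^2=\wt e\,\wt\theta+O(N^{-1})\qquad\hbox{and}\qquad\wt\theta^2\leq L\,\wt e\,\wt\theta+O(N^{-1}).
\end{equation}

Let $t_0>0$ be such that all the cubes lie in $\{t\geq t_0\}$. The set $z([t_0,1])$ is compact in $\cH$. By the Riemann--Lebesgue lemma in the variable $x_1$, the quantities $(e|\wt\theta)$, $(\theta|\wt e)$ and $(q|\wt q)$ tend to $0$ uniformly in time. The same holds for $I(f|\wt\theta)$, by dominated convergence. Since $\langle W_j^b\rangle$ and $\langle W_j^m\rangle$ are nonpositive, we also have $\int_\Omega\wt b\leq o(1)$ and $\int_\Omega\wt m\leq o(1)$, uniformly in time. Now,
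$$D(Z+\wt Z)=D(Z)+\wt m-\wt e\,\wt\theta-e\,\wt\theta-\theta\,\wt e.$$
In view of \eqref{null}, the function $Q$ therefore changes by $\int_\Omega\wt m+o(1)$. Hence $\cE[z+\wt z]-\cE[z]\leq o(1)$ uniformly. This difference vanishes for $t<t_0$, and $I\wt q=-\nabla w=O(N^{-1})$. So \eqref{step2} holds for large $N$.

Finally,
$$\lim_{N\to\infty}\cD(z+\wt z)=\cD(z)-\sum_j\int\Bigl(\Lambda^2\zeta_j^2v_j^2\langle(W_j^e)^2\rangle-\Lambda\zeta_j\langle W_j^m\rangle\Bigr).$$
By \eqref{gain}, this limit is at most $(1-2^{-11})\cD(z)$. As it is nonnegative, we have $\lim\iint\wt e\,\wt\theta\leq\cD(z)$. Together with \eqref{null}, this proves \eqref{step1} for large $N$.

\subsubsection*{Step 2: Passing to the limit}
Starting from $z^0=z$, define $z^{j+1}$ from $z^j$ by Step 1, with $2^{-j-1}\omega$ and $2^{-j-1}\kappa$ in place of $\omega$ and $\kappa$. By \eqref{step1}, $\cD(z^j)$ decays geometrically, and $(\theta^j,q^j)$ converges strongly in $L^2((0,1)\times\Omega)$ to some $(\theta,q)$.

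By \eqref{step2}, we have $\cE[z^j]\leq\cE[z]+\omega$. Using \eqref{Kineq} as in the proof of \eqref{apriori}, we deduce that $(e^j,\theta^j,q^j)$ is bounded in $L^\infty(0,1;L^2)$. The equations then show that $(e^j,q^j)(t)\rightharpoonup(e,q)(t)$ for every $t$, where $(e,\theta,q)$ solves \eqref{lin} with $F=(f,0)$.

The last inequality in \eqref{Kineq} ensures that $\beta(e^j)\to\theta$ strongly in $L^2((0,1)\times\Omega)$. By monotonicity, it follows that $\iint(\theta-\beta(\varphi))(e-\varphi)\geq0$ for all $\varphi\in L^2$, and Minty's argument gives $\theta=\beta(e)$. Thus $(e,q)$ is a weak solution. Since $b^j\geq B(e^j)$ and $D\geq0$, weak lower semicontinuity yields $\cE\leq\cE[z]+\omega$ at every positive time. Moreover, $\sup_t\|I(q-q^0)\|\leq\kappa$.

\subsubsection*{Step 3: Multiplicity}
Fix a nonzero $w\in C_c^\infty((0,h)\times\Omega)$, and define $\wt z$ by \eqref{pot} and $\wt b=\wt m=0$. For small $\lambda$, the field $z+\lambda\wt z$ is a tame relaxed solution, as one sees by adding $\lambda\wt z/\lambda_0$ to $z_0$. Its excess is at most $\cE[z]+\omega/2$, and the time primitive of its flux is $Iq^0-\lambda\nabla w$. Take $n$ distinct small values of $\lambda$, and apply Step 2 to each of them with the gauge $\omega/2$ and a small enough $\kappa$. We obtain $n$ solutions that are distinct on $[0,h]$. As $n$ is arbitrary, Proposition \ref{P:ci} is proved. \qed

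\subsection{Proof of Theorems \ref{T:exist} and \ref{T:cont}}

We begin with a local statement.

\begin{Prop}\label{P:local}
Let $X_0\in L^2$ and $\eta>0$. There exist $h\in(0,\eta]$ and a weak solution on $[0,h]$ that satisfies one of the following properties:
\begin{enumerate}
\item[(I)] $\cE\leq0$ on $[0,h]$;
\item[(II)] $\cE\leq\eta$ and $I^2\cE\leq0$ on $[0,h]$, $\ \limsup_{t\to0}\cE(t)\leq0$, $\ I\cE(h)<0$ and $\cE(h)<0$.
\end{enumerate}
Besides, for some $h'>0$, there are infinitely many weak solutions on $[0,h']$ with $\cE\leq\eta$.
\end{Prop}

\begin{proof}
Let $z^0$ be given by Proposition \ref{P:gal} on $[0,2]$ with $R=0$, so that $\cE[z^0]\leq0$ almost everywhere. Proposition \ref{P:tame} with $Y=0$ provides a tame attached relaxed solution. Its excess is at most $\eta/2$ on some interval $(0,h']$, and the last assertion follows from Proposition \ref{P:ci}.

If the defect of $z^0$ vanishes almost everywhere on $(0,h)\times\Omega$ for some $h>0$, then $(e^0,q^0)$ is a weak solution on $[0,h]$. Its excess is nonpositive almost everywhere, hence everywhere by lower semicontinuity. This is Case (I).

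Otherwise, we can choose times $t_k\in(0,1)$, $k\geq1$, tending to $0$, outside the null set where one of the almost everywhere properties of $z^0$ fails, and such that
$$s_k\triangleq\frac12\int_\Omega D(Z^0(t_k))>0.$$
Since $b\geq B(e)$ and $\cE[z^0](t_k)\leq0$, we have
$$E(X^0(t_k))+\int_0^{t_k}\bigl(Q^0-(f|\theta^0)\bigr)-E(X_0)\leq-s_k.$$
Let $z^k$ be equal to $z^0$ on $[0,t_k]$ and, on $[t_k,2]$, to a relaxed solution given by Proposition \ref{P:gal} with data $X^0(t_k)$. The $z^k$ are uniformly bounded attached relaxed solutions, and $\cE[z^k]\leq-s_k1_{\{t>t_k\}}$ almost everywhere. By Lemmas \ref{L:convex} and \ref{L:attach}, $z\triangleq\sum2^{-k}z^k$ is an attached relaxed solution such that
$$I^2\cE[z]\leq-Y,\qquad Y(t)\triangleq\frac12\sum_{k\geq1}2^{-k}s_k(t-t_k)_+^2.$$
The function $Y$ is a gauge, and tends to $0$ at $0$. Applying Proposition \ref{P:tame} and then Proposition \ref{P:ci}, both with $\omega=Y/8$, we get a weak solution on $[0,1]$ with
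$$I^2\cE\leq-\frac Y4<0\quad\hbox{on }\ (0,1]\qquad\hbox{and}\qquad\limsup_{t\to0}\cE(t)\leq0.$$

Choose $h_0\leq\min(\eta,1)$ such that $\cE\leq\eta$ on $[0,h_0]$. As $I^2\cE(h_0)<0$, the continuous function $I\cE$ is negative at some time $t''<h_0$. Let $t'$ be its last zero before $t''$. Then $I\cE<0$ on $(t',t'')$, and $\cE$ has a negative integral on this interval. Any $h\in(t',t'')$ with $\cE(h)<0$ satisfies (II).
\end{proof}

Observe that if a weak solution on $[0,T]$ is continued by a weak solution with data $X(T)$ and excess $\cE'$, then the result is a weak solution, and
\begin{equation}\label{add}
\cE(T+t)=\cE(T)+\cE'(t).
\end{equation}

\subsubsection*{Step 1: Global solutions with small excess}
We claim that for any data and any $\eta>0$, there is a global weak solution with $\cE\leq\eta$. Consider the weak solutions with $\cE\leq\eta$ that either are global, or are defined on some $[0,T]$, $T\geq0$, and satisfy $\cE(T)\leq0$. We order them by extension.

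Every chain has an upper bound. Indeed, assume that the final times in the chain have a finite supremum $T$. By \eqref{apriori}, the union is bounded in $L^\infty(0,T;L^2)$. By the equations, it has a weak limit at time $T$, and $\cE(T)\leq0$ by lower semicontinuity. Zorn's lemma thus gives a maximal element, which is global by Proposition \ref{P:local} and \eqref{add}.

\subsubsection*{Step 2: Proof of Theorem \ref{T:exist}}
By the same argument, there is a maximal element among the weak solutions with $\cE\leq0$. If it is global, we take $J=\emptyset$. Otherwise, it is defined on some $[0,T_*]$, and we apply Proposition \ref{P:local} with data $X(T_*)$. Case (I) is excluded by maximality. Hence Case (II) extends the solution to $[0,T_*+h]$. By \eqref{add}, we have $\cE\leq\eta$ and $I^2\cE\leq0$ on this interval, while $\cE$ and $I\cE$ are negative at time $T_*+h$.

We then continue the solution by Step 1, with $-\cE(T_*+h)$ in place of $\eta$. This gives $\cE\leq0$ outside $J\triangleq(T_*,T_*+h)$. In particular, $I\cE<0$ after $T_*+h$, so that \eqref{avg} holds for all times.

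In all cases, $\limsup_{t\to0}\cE(t)\leq0$. The first identity in the proof of Lemma \ref{L:attach}, which holds at every time for a weak solution, then gives the strong convergence of $(\theta,q)(t)$.

\subsubsection*{Step 3: Proof of Theorem \ref{T:cont}}
Set $\eta\triangleq-\cE(T)/2$. The last assertion of Proposition \ref{P:local} gives infinitely many extensions to $[0,T+h']$, with $\cE\leq-\eta$ on $[T,T+h']$. By Step 1 and \eqref{add}, each of them has a global extension with $\cE\leq0$. \qed

\subsection{Weak-strong uniqueness}

We prove Proposition \ref{P:ws} by the relative energy method of Dafermos \cite{Daf}. Let $\delta e\triangleq e-\bar e$, $\delta\theta\triangleq\theta-\bar\theta$, $\delta q\triangleq q-\bar q$ and
$$\mathcal L\triangleq\int_\Omega\bigl(B(e)-B(\bar e)-\bar\theta\,\delta e\bigr)+\frac12\|\delta q\|^2\geq\frac12\|\delta q\|^2.$$
The assumptions imply that $\pd_t\bar\theta$, $G\bar\theta$ and $G^*\bar q$ belong to $L^1(0,T;L^2)$. Hence $(\bar e,\bar q)$ has zero excess, and Lemma \ref{L:product} gives
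$$\frac d{dt}\bigl((\bar\theta|\delta e)+(\bar q|\delta q)\bigr)=(\pd_t\bar\theta|\delta e)-(\pd_t\bar e-f|\delta\theta)-2(\bar q|\delta q).$$
Combining this with the definition of $\cE$ and with \eqref{wsc}, we find
$$\mathcal L+I\|\delta q\|^2=\cE+I\bigl[(\pd_t\bar e|\delta\theta)-(\pd_t\bar\theta|\delta e)\bigr]\leq\cE+KI(\delta e|\delta\theta).$$
As $\beta$ may be flat, $\mathcal L$ does not control $(\delta e|\delta\theta)$. However, $(\delta e,\delta\theta,\delta q)$ solves \eqref{lin} with zero data and source, so that \eqref{virial} yields $I^2(\delta e|\delta\theta)\leq I^2\|\delta q\|^2$. Using \eqref{avg}, we obtain $I^2\mathcal L\leq2KI(I^2\mathcal L)$. By Gronwall's lemma, $\mathcal L=0$ almost everywhere. Hence $\delta q=0$ and $\delta e=G^*I\delta q=0$. \qed

\section{Relaxation limit toward the Stefan problem}\label{s:limit}

This section contains the proof of Theorem \ref{T:limit}. We drop the exponent $\tau$, and denote by $\delta e$, $\delta\theta$ and $\delta q$ the differences with the solution of \eqref{stefan}. By \eqref{apriori} and \eqref{stefanE},
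\begin{equation}\label{unif}
\tau\|q(t)\|^2\leq2A,\qquad\int_0^T\|q\|^2\leq A,\qquad\int_0^T\|\bar q\|^2\leq A.
\end{equation}

\subsection{The convergence rate}

Let $\delta p\triangleq I\delta q$. The two enthalpy balances give $\delta p\in\Dom G^*$ and $G^*\delta p=\delta e$. We test Cattaneo's law with $\delta p$, as Lemma \ref{L:product} allows, and subtract the identity $(\bar q|\delta p)+(\bar\theta|\delta e)=0$. This yields
$$\frac d{dt}\Bigl(\frac12\|\delta p\|^2+\tau(q|\delta p)\Bigr)+(\delta\theta|\delta e)=\tau(q|\delta q).$$
From \eqref{unif}, we have
$$\tau|(q|\delta p)|\leq\frac14\|\delta p\|^2+2A\tau\qquad\hbox{and}\qquad\tau\int_0^T|(q|\delta q)|\leq2A\tau.$$
Integrating in time and using \eqref{coco}, we arrive at
$$\frac14\|\delta p(t)\|^2+\frac1L\int_0^t\|\delta\theta\|^2\leq4A\tau\quad\hbox{for all }\ t\leq T.$$
Since $\|\delta e\|_{V'}\leq\|\delta p\|$, both estimates of the theorem follow.

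\subsection{Strong convergence of the heat flux}

Assume that $\eta_\tau+\tau\|q_0^\tau\|^2\to0$. Then $A$ stays bounded. The above estimates give $q\rightharpoonup\bar q$ and $\theta\to\bar\theta$ in $L^2((0,T)\times\Omega)$, and $e(T)\rightharpoonup\bar e(T)$ in $L^2$. Using $\cE(T)\leq\eta_\tau$, the convexity of $B$ and \eqref{stefanE}, we get
$$\limsup_{\tau\to0}\int_0^T\|q\|^2\leq\int_\Omega B(e_0)-\int_\Omega B(\bar e(T))+\int_0^T(f|\bar\theta)=\int_0^T\|\bar q\|^2.$$
Therefore $q$ converges strongly. \qed

\section{Appendix}

We first list the properties of $G$ that have been used. As $V$ is compactly embedded in $L^2$, the operator $G^*G$ has compact resolvent, and $\Dom G^*\cap(\ker G^*)^\perp$ is compactly embedded in $L^2$. For any bounded Borel function $\varphi$, we have
$$\varphi(GG^*)G\subset G\varphi(G^*G)\qquad\hbox{and}\qquad\varphi(G^*G)G^*\subset G^*\varphi(GG^*).$$
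The projectors $\Pi_n\triangleq1_{[0,n]}(G^*G)$ and $\Pi_n'\triangleq1_{[0,n]}(GG^*)$ tend strongly to the identity, and $G\Pi_n$ and $G^*\Pi_n'$ are bounded.

The operator $\exp(-\eps G^*G)$ is the Dirichlet or Neumann heat semigroup. On a bounded Lipschitz domain, it has a bounded, nonnegative, symmetric kernel with mass at most $1$, and it is a strongly continuous contraction semigroup on $L^1$ and on $L^2$ (see \cite[Chap. 1 and 2]{Dav}). By interior regularity, it thus maps $L^1$ continuously into $C_b(\Omega)$.

\begin{Lem}\label{L:product}
Let $(e,\theta,q)$ solve \eqref{lin}. Let $v$ and $w$ be in $W^{1,1}(0,T;L^2)$, with $Gv$ and $G^*w$ in $L^1(0,T;L^2)$. Then $(e|v)$ and $(q|w)$ are absolutely continuous, and
\begin{align*}
\frac d{dt}(e|v)&=(e|\pd_tv)+(q|Gv)+(F_1|v),\\
\tau\frac d{dt}(q|w)&=\tau(q|\pd_tw)+(F_2-q|w)-(\theta|G^*w).
\end{align*}
\end{Lem}

\begin{proof}
The functions $\Pi_ne$ and $\Pi_n'q$ belong to $W^{1,1}(0,T;L^2)$. It suffices to apply the usual product rule to $(\Pi_ne|v)$ and $(\Pi_n'q|w)$, integrate in time, and let $n\to\infty$.
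\end{proof}

The last lemma provides the oscillating profiles. We denote by $\langle\cdot\rangle$ the mean value over a period.

\begin{Lem}\label{L:split}
For any $Z\in\intK$, there exist $v\in[0,\sqrt L]$ and a smooth $1$-periodic function $W=(W^e,W^\theta,W^b,W^m)$ such that $Z+W(s)\in\intK$ for all $s$, and
$$W^\theta=v^2W^e,\qquad\langle W^e\rangle=0,\qquad\langle W^b\rangle\leq0,\qquad\langle W^m\rangle\leq0,$$
$$v^2\langle(W^e)^2\rangle-\langle W^m\rangle\geq\frac{D(Z)}{64}.$$
\end{Lem}

\begin{proof}
A convex set and its closure have the same interior. Hence, by Carath\'eodory's theorem, $Z=\sum_{i=1}^n\lambda_iZ_i$ with $n\leq5$, $\lambda_i>0$, $\sum\lambda_i=1$ and $Z_i=(r_i,\beta_i,b_i,m_i)\in\cK_0$. After merging points with the same $r_i$, we may assume that $r_1<\dots<r_n$. Then $D(Z)=D_1+D_2$ with
$$D_1\triangleq\sum_i\lambda_i(m_i-r_i\beta_i)\geq0,\qquad D_2\triangleq\sum_{i<j}\lambda_i\lambda_j(r_j-r_i)(\beta_j-\beta_i)\geq0.$$
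If $D_1\geq D(Z)/2$, we take $v=0$ and $W=(0,0,0,-D_1/2)$. Indeed, $Z+2W\in\cK$, so that $Z+W\in\intK$.

Otherwise, $D_2\geq D(Z)/2$. For $1\leq k<n$, let $\mu_k\triangleq\sum_{i\leq k}\lambda_i$, and let $Z_k^-$ and $Z_k^+$ be the barycenters of $(Z_i)_{i\leq k}$ and $(Z_i)_{i>k}$. Denote by $\delta e_k$ and $\delta\theta_k$ the first two components of $Z_k^+-Z_k^-$. We have $\delta e_k\geq r_{k+1}-r_k$, $\;0\leq\delta\theta_k\leq L\,\delta e_k$ and
$$\mu_k(1-\mu_k)\,\delta\theta_k=\sum_{i\leq k<j}\lambda_i\lambda_j(\beta_j-\beta_i).$$
Summing over $k$ gives $\sum_k\mu_k(1-\mu_k)\,\delta e_k\,\delta\theta_k\geq D_2$. As there are at most four terms, one of them is at least $D(Z)/8$. We fix the corresponding $k$ and omit it from the notation.

Consider the periodic step function equal to $\mu/2$ on an interval of length $1-\mu$, and to $-(1-\mu)/2$ on an interval of length $\mu$. By mollifying it, we get a smooth function $\gamma$ with values in $[-(1-\mu)/2,\mu/2]$ such that $\langle\gamma\rangle=0$ and $\langle\gamma^2\rangle\geq\mu(1-\mu)/8$. Set
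$$W\triangleq\gamma\,(Z^+-Z^-)\qquad\hbox{and}\qquad v^2\triangleq\delta\theta/\delta e.$$
Then $Z+2W$ lies on the segment $[Z^-,Z^+]\subset\cK$, so that $Z+W\in\intK$. Finally, $\langle W\rangle=0$ and $v^2\langle(W^e)^2\rangle=\langle\gamma^2\rangle\,\delta e\,\delta\theta\geq D(Z)/64$.
\end{proof}

\end{document}
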